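\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ov}{\overline}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tS}{\mathsf{S}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tE}{\mathsf{E}}
\DeclareMathOperator{\re}{Re}

\title{Uniform Average Mixing in Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the paths that admit uniform average mixing. The path on $n\geq 2$ vertices does so if and only if $n=5$, or $n+1$ is divisible by none of $6$, $15$ and $21$. This settles a problem left open by Baptista, Coutinho and Marques, and proves a conjecture of Viren.
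\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a graph on $n$ vertices with adjacency matrix $A$. The continuous-time quantum walk on $X$ has transition matrices $U(t)=e^{itA}$, and a walker starting at $a$ is found at $b$ at time $t$ with probability $|U(t)_{a,b}|^2$. The graph has {\it uniform average mixing (UAM)} if there is a probability measure $\nu$ on $\R$ such that
\[
\int_{\R}|U(t)_{a,b}|^2\,d\nu(t)=\frac1n\qquad\text{for all vertices $a$ and $b$.}
\]
That is, observing the walk at a suitable random time gives an exactly uniform vertex, wherever the walk started.

The long-run time average, studied by Godsil \cite{Godsil}, is never uniform when $n\geq3$. Baptista, Coutinho and Marques \cite{BCM} allowed general time distributions and found that the paths $P_3$ and $P_4$ have UAM. The question for longer paths is recorded in the survey of Coutinho and Guo \cite{CG}. Put $q=n+1$, and call $q\geq3$ {\it admissible} if
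\[
q=6,\qquad\text{or}\qquad q\text{ is divisible by none of }6,\ 15,\ 21.
\]
Kang \cite{Kang} showed that $P_n$ has no UAM when $q$ is inadmissible. The cause is a coincidence between eigenvalue differences, called a {\it parity collision}. He also proved that UAM occurs when $q$ is a prime, twice a prime, or a power of two. Using computer-assisted certificates, Viren \cite{Viren} established UAM for the remaining admissible $q\leq64$, and conjectured that parity collisions are the only obstruction \cite[Conjecture~1.5]{Viren}.

Our aim is to prove this conjecture, by showing that {\it $P_n$ has UAM whenever $n+1$ is admissible} (Theorem~\ref{thm:main}). The admissible integers have density $82/105$, whereas those for which UAM was known have density zero. Our proof needs neither a computer nor the earlier existence results.

The method shares an ingredient with the work of Chan, Pantangi, Razafimahatratra and Sin \cite{CPRS} on oriented Cayley graphs. They express state transfer through characters, and obtain an obstruction from the fact that cyclotomic fields of coprime conductor meet only in $\Q$ \cite[Corollary~3.5 and Theorem~4.1]{CPRS}. We use the same separation of fields constructively. One prime at a time, it splits the spectrum of a path into nearly independent layers, on which characters can be prescribed. The observation that UAM is a positive definite extension problem appears in \cite[\S~7]{Viren}.

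In \S~\ref{sec:pd} we recall Kang's criterion and reduce UAM to finding a positive definite function that is small at $0$. The spectrum is decomposed into a core and a number of layers in \S~\ref{sec:spectrum}, and \S~\ref{sec:layers} supplies the functions from which all our solutions are assembled.

Cores are treated in \S~\ref{sec:cores}, by induction on the number of primes. The inductive step needs a prime $p\geq 11$. Of the composite levels $15$, $21$, $35$ and $105$ that it cannot reach, only $35$ is admissible, and we treat it directly. The classification is completed in \S~\ref{sec:paths}.

\section{Uniform average mixing and positive definite functions}\label{sec:pd}
The eigenvalues of $P_n$ are $\theta_j=2\cos(j\pi/q)$, for $1\leq j\leq n$. The following result is due to Kang; see also \cite[\S~1.2, Proposition~2.5 and Remark~2.6]{Viren}.

\begin{theorem}[\cite{Kang}]\label{thm:kang}
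A probability measure $\nu$ gives UAM on $P_n$ if and only if, for all $j\neq k$,
\begin{equation}\label{eq:kang}
\int_{\R}\cos\big((\theta_j-\theta_k)t\big)\,d\nu(t)=
\begin{cases}-1/n&\text{if $j-k$ is even,}\\0&\text{if $j-k$ is odd.}\end{cases}
\end{equation}
If $q$ is inadmissible, then there is a parity collision: some number equals $\theta_j-\theta_k$ both for a pair with $j-k$ even and for a pair with $j-k$ odd. In that case $P_n$ has no UAM.
\end{theorem}

A function $\Psi:V\to\R$ on a discrete abelian group is {\it positive definite} if every finite matrix $(\Psi(x_i-x_j))$ is symmetric and positive semidefinite. We call $\Psi(0)$ its {\it weight}. We write $[P]$ for $1$ if the statement $P$ holds, and for $0$ otherwise.

Indicators of subgroups and real parts of characters are positive definite. The property is preserved by sums, nonnegative multiples, products, pullback along homomorphisms, and extension by zero from a subgroup. A function defined on a subgroup will be extended by zero without comment. We also need three simple constructions.
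\begin{enumerate}[(i)]
\item If $\varphi:V\to H$ is a homomorphism to a finite abelian group, then
\[
\Psi_\varphi(x)=|H|\,[\varphi(x)=0]-1
\]
is positive definite, being the sum of $\chi(\varphi(x))$ over the nontrivial characters $\chi$ of $H$. It has weight $|H|-1$ and equals $-1$ outside $\ker\varphi$.
\item If $f\in V$ has infinite order, then the function equal to $2$ at $0$, to $1$ at $\pm f$, and to $0$ elsewhere is positive definite, because $2+2\cos t\geq0$. The same holds with $-1$ in place of $1$.
\item Let $\Psi_i$ be positive definite on $V_i$, for $1\leq i\leq k$, and let $w$ be the largest of the weights. Raise each $\Psi_i(0)$ to $w$, which preserves positive definiteness, and define
\[
(\Psi_1\boxtimes\cdots\boxtimes\Psi_k)(x_1,\dots,x_k)=w^{1-k}\prod_i\Psi_i(x_i)
\]
on $\bigoplus V_i$. (If $w=0$, take the zero function.) This function is positive definite of weight $w$, and it agrees with $\Psi_i$ on $V_i\setminus\{0\}$.
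\end{enumerate}
Thus weights add under sums, while the weight of a $\boxtimes$-product is only the maximum of the weights.

\begin{lemma}\label{lem:measure}
Suppose there is a positive definite function $\Psi$ of weight less than $n$, on the group generated by the $\theta_j$, such that for $j\neq k$ the value $\Psi(\theta_j-\theta_k)$ is $-1$ if $j-k$ is even and $0$ if $j-k$ is odd. Then $P_n$ has UAM, with a finitely supported measure.
\end{lemma}
\begin{proof}
Let $F$ be the set of positive numbers of the form $\theta_j-\theta_k$. Let $\mathcal K\subset\R^F$ be the convex hull of the points $(\cos tf)_{f\in F}$, for $t\in\R$.

By Bochner's theorem, a positive definite function of weight $1$ is an average of characters. By Kronecker's theorem, every character of a finitely generated subgroup of $\R$ is a pointwise limit of characters $f\mapsto e^{itf}$. (See \cite{Rudin} for both.) So the restriction to $F$ of any positive definite function of weight $1$ lies in the closure $\ov{\mathcal K}$. By (ii), the origin is an interior point of $\ov{\mathcal K}$.

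We may assume that the weight $w$ of $\Psi$ is positive. Since $\Psi|_F/w\in\ov{\mathcal K}$ and $w<n$, the point $\Psi|_F/n$ is interior to $\ov{\mathcal K}$. A convex subset of $\R^F$ has the same interior as its closure, so $\Psi|_F/n\in\mathcal K$. This is \eqref{eq:kang} for a finitely supported $\nu$.
\end{proof}

\section{The spectrum of a path}\label{sec:spectrum}
Let $\mu_k$ be the group of $k$-th roots of unity. For an odd squarefree integer $m$, let $K_m=\Q(\mu_m)$, and let $K_m^+$ and $K_m^-$ be its subspaces of real and purely imaginary elements. Put
\[
C_m=\{\eta+\ov\eta:\eta\in\mu_m,\ \eta\neq1\},\qquad S_m=\{\eta-\ov\eta:\eta\in\mu_m\}.
\]
Note that $0\in S_m=-S_m$, while $C_m\cap-C_m=\emptyset$. We distinguish five {\it types}. Each comes with a {\it core} of {\it level} $m$, a space $V_0$ containing it, and integers $M$ and $b$.
\[
\begin{array}{c|ccccc}
\text{type}&\tO&\tC&\tS&\tB&\tE\\\hline
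\text{core}&C_m&\pm C_m&S_m&\pm C_m\cup S_m&\emptyset\\
V_0&K_m^+&K_m^+&K_m^-&K_m^+\oplus K_m^-&0\\
M&m&2m&2m&2m&2m\\
b&1&1&1&2&0
\end{array}
\]
The {\it class} of a given type and level $m$, with $N$ {\it layers}, is the subset $\Omega$ of $V_0\oplus K_m^N$ consisting of the core together with a copy of $\mu_M$ in each of the $N$ summands $K_m$. A core is itself a class, with $N=0$.

A {\it solution} for $\Omega$ is a positive definite function $\Psi$ on $V_0\oplus K_m^N$ such that
\begin{itemize}
\item $\Psi(a-a')=-1$ for all distinct $a,a'\in\Omega$;
\item in type $\tO$, $\Psi(a+a')=0$ for all $a,a'\in\Omega$;
\item in types $\tC$ and $\tE$, $\Psi(a)=0$ for all $a\in\Omega$.
\end{itemize}

\begin{lemma}\label{lem:classes}
Let $r$ be the product of the odd primes dividing $q$. Let $\Theta_0$ and $\Theta_1$ be the sets of $\theta_j$ with $j$ even and $j$ odd respectively. Up to $\Q$-linear isomorphism, the following hold.
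\begin{enumerate}[(a)]
\item If $q$ is odd, then $\Theta_0$ is a class of type $\tO$, and $\Theta_1=-\Theta_0$.
\item If $q\equiv2\pmod4$, then $\Theta_0$ and $\Theta_1$ are classes of types $\tC$ and $\tS$.
\item If $4\mid q$, then $\Theta_0$ and $\Theta_1$ are classes of types $\tB$ and $\tE$.
\end{enumerate}
Each of these classes has level $r$ and satisfies $q=(2N+b)M$. For even $q$, the rational spans of $\Theta_0$ and $\Theta_1$ intersect trivially.
\end{lemma}
\begin{proof}
Let $G=\mu_q$ and $M=r$ if $q$ is odd, and let $G=\mu_{2q}$ and $M=2r$ if $q$ is even. Since $|G|$ and $M$ have the same prime divisors, $[\Q(G):K_r]=|G:\mu_M|=q/r$. Hence any set of coset representatives of $\mu_M$ in $G$ is a basis of $\Q(G)$ over $K_r$.

We have $\theta_j=\xi+\ov\xi$, where $\xi=e^{i\pi j/q}$ and $\xi^q=(-1)^j$. A pair of distinct conjugate cosets $\rho\mu_M$ and $\ov\rho\mu_M$ contributes the image of $\mu_M$ under the injective map $x\mapsto\rho x+\ov{\rho x}$ from $K_r$ to $\rho K_r\oplus\ov\rho K_r$. This is a layer. The coset $\mu_M$ contributes $C_r$ if $q$ is odd, and $\pm C_r$ if $q$ is even. For odd $q$ there is no other self-conjugate coset, and $\theta_{q-j}=-\theta_j$, so (a) follows.

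For even $q$ there is one more self-conjugate coset, namely $i\mu_M$, and it contributes $iS_r$. The sign $\xi^q$ is constant on each coset, and each sign occurs on $q/M$ cosets. It is $+1$ on $i\mu_M$ exactly when $4\mid q$. This gives the remaining claims.
\end{proof}

\begin{cor}\label{cor:reduce}
If each class in Lemma~\ref{lem:classes} has a solution of weight less than $q-1$, then $P_{q-1}$ has UAM, with a finitely supported measure.
\end{cor}
\begin{proof}
For odd $q$, the solution satisfies the hypothesis of Lemma~\ref{lem:measure}. For even $q$, take the $\boxtimes$-product of the two solutions. It vanishes on $\Theta_0-\Theta_1$, because one of the two classes has type $\tC$ or $\tE$.
\end{proof}

It will be convenient to sort the conditions on a solution into groups. A function has {\it profile} $(d,s,e)$ on a layer if, for $\xi,\xi'\in\mu_m$ in that layer, it takes the value $d$ at $\xi-\xi'$ when $\xi\neq\xi'$, the value $s$ at $\xi+\xi'$, and the value $e$ at $\xi$.

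It has {\it cross value} $\lambda$ if it equals $\lambda$ at $\xi-\xi'$ whenever $\xi,\xi'\in\Omega$ lie in different layers. It has {\it mixed value} $\lambda$ if it equals $\lambda$ at $a-\xi$ whenever $a$ is a nonzero element of the core and $\xi\in\Omega$ lies in a layer. In type $\tO$, these two terms also require the function to vanish at $\xi+\xi'$ and at $a+\xi$, respectively.

A positive definite function is therefore a solution if it restricts to a solution for the core, has cross value $-1$ and mixed value $-1$, and has the following profile on every layer:
\begin{equation}\label{eq:target}
(-1,0,0)\text{ in type }\tO;\quad(-1,-1,0)\text{ in types }\tC,\tE;\quad(-1,-1,-1)\text{ in types }\tS,\tB.
\end{equation}

\section{Positive definite functions on layers}\label{sec:layers}
In this section $m$ is odd and squarefree, $M\in\{m,2m\}$, and $\omega=e^{2\pi i/3}$. From now on, all real-valued functions that we construct are positive definite, by the rules in \S~\ref{sec:pd}.

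Suppose $m=pm'$ with $p$ prime, and let $\zeta$ generate $\mu_p$. Since $K_p\cap K_{m'}=\Q$, the $p$-th cyclotomic polynomial remains irreducible over $K_{m'}$. Thus, for $x_y\in K_{m'}$,
\begin{equation}\label{eq:disjoint}
\sum_{y\in\Z_p}\zeta^yx_y=0\quad\text{if and only if all the $x_y$ are equal.}
\end{equation}
It follows that $\Z[\mu_m]=\bigotimes_{p\mid m}\Z[\mu_p]$. So a map from $\mu_m$ to an abelian group extends to an additive homomorphism on $\Z[\mu_m]$ if it sums to zero on every coset of every subgroup of prime order.

\begin{lemma}\label{lem:homs}
There are additive homomorphisms $c:\Z[\mu_m]\to\Z$ and $\alpha:\Z[\mu_m]\to\Z_m$ such that, for all $\eta\in\mu_m$,
\begin{enumerate}[(a)]
\item $c(\ov\eta)=c(\eta)$ and $3\nmid c(\eta)$;
\item $\alpha(\ov\eta)=-\alpha(\eta)$, and $\alpha$ maps $\mu_m$ bijectively onto $\Z_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each prime $p\mid m$, choose $(p-1)/2$ signs with sum $1$ or $2$. They define an even function $c_p:\Z_p\to\Z$ with sum zero, such that $c_p(x)=\pm1$ for $x\neq0$ and $c_p(0)\in\{-2,-4\}$. Identify both $\mu_m$ and $\Z_m$ with $\prod_p\Z_p$, and put
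\[
c(x)=\prod_pc_p(x_p),\qquad\alpha(x)_p=x_p\prod_{p'\neq p}c_{p'}(x_{p'})\in\Z_p.
\]
Both maps sum to zero when any one coordinate runs through all its values, so they extend to homomorphisms. The map $c$ is even, with values of the form $\pm2^k$, and $\alpha$ is odd.

It remains to recover $x$ from $\alpha(x)$. The two have the same zero coordinates, so $\alpha(x)$ determines every $|c_p(x_p)|$. It therefore determines every $x_p$ up to sign, hence every $c_p(x_p)$, and hence $x$.
\end{proof}

Below, $\sigma,\sigma_1,\sigma_2,\dots$ are independent uniform elements of $\mu_M$, and $\Ex$ denotes expectation. Since $\sigma^2$ is uniform on $\mu_m$, for $\xi,\xi'\in\mu_m$ we have
\begin{equation}\label{eq:prob}
\Pr\big(\sigma\xi'=\ov{\sigma\xi}\big)=\frac1m,\qquad\Pr\big(\sigma\xi'=-\ov{\sigma\xi}\big)=\Pr(\sigma\xi'=-\sigma\xi)=0.
\end{equation}

\begin{lemma}\label{lem:diff}
There is a function on $K_m$ with profile $(-1,0,0)$ and weight $m-1$.
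\end{lemma}
\begin{proof}
Take $M=m$ and the function $x\mapsto\Ex\,\Psi_\alpha(\sigma x)$. If $\xi\neq\xi'$, then $\alpha(\sigma\xi-\sigma\xi')$ is never zero, so the value at $\xi-\xi'$ is $-1$. Each of $\alpha(\sigma\xi+\sigma\xi')$ and $\alpha(\sigma\xi)$ vanishes with probability $1/m$, so the other two values are $0$.
\end{proof}

We next couple different layers. For $g\in\{1,2,3\}$, define a function on $g$ layers by
\[
\Gamma_g(x_1,\dots,x_g)=2M\,\Ex\Big(\Big[\sum_j\sigma_jx_j=0\Big]\re\,\omega^{\sum_jj\,c(\sigma_jx_j)}\Big).
\]
A {\it grouping} of $N$ layers is a partition of them into triples and at most one smaller group. The number of pairs of layers that share a group is $N$ if $3\mid N$, and $N-1$ otherwise. The {\it function of a grouping} is the $\boxtimes$-product of the functions $\Gamma_g$ over its groups.

\begin{lemma}\label{lem:cross}
The function $\Gamma_g$ has weight $2M$, profile $(0,0,0)$ and cross value $-1$. For every $N\geq2$, there is a function on $N$ layers with profile $(0,0,0)$, cross value $-1$ and weight at most $NM$.
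\end{lemma}
\begin{proof}
The function $\Gamma_g$ vanishes when exactly one argument is nonzero. Let $\xi$ and $\xi'$ lie in layers $j\neq k$. The event $\sigma_j\xi=\sigma_k\xi'$ has probability $1/M$. On this event the exponent at $\xi-\xi'$ is $(j-k)c(\sigma_j\xi)$, which is not divisible by $3$, so the real part is $-1/2$. Hence $\Gamma_g(\xi-\xi')=-1$. If $M=m$, then $\sigma_j\xi+\sigma_k\xi'$ is never zero, so $\Gamma_g(\xi+\xi')=0$.

For the second claim, average the function of a uniformly random grouping. The result has weight $2M$ and cross value at most $-(N-1)/\binom N2=-2/N$. Now rescale.
\end{proof}

\begin{lemma}\label{lem:signed}
Let $3\nmid m$ and $M=2m$. There is a function on $K_m$ with profile $(-1,-1,0)$ and weight $\kappa_mM$, where $\kappa_1=\frac12$, $\kappa_5=\frac32$, and $\kappa_m\leq\frac{13}{10}$ for $m>5$.
\end{lemma}
\begin{proof}
For $m=1$, take $k\mapsto\cos(\pi k/2)$ on $\Z$. Otherwise write $m=pm'$, where $p\geq5$ is the largest prime divisor of $m$, and put $M'=2m'$. Then $\mu_M$ is the union of the $p$ sets $\zeta^y\mu_{M'}$. By \eqref{eq:disjoint}, $K_m$ is the direct sum of any $p-1$ of the spaces $\zeta^yK_{m'}$, and we treat these as layers of level $m'$.

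First omit one index $y_0$, and take the function of a grouping of the other $p-1$ layers. As $3\nmid p$, every group has size $1$ or $3$, and there are at least two groups. Let $f$ be an element of $\mu_M$, or a nonzero difference of two such elements, which involves the index $y_0$. It involves at most one other index. Since $\zeta^{y_0}x=-\sum_{y\neq y_0}\zeta^yx$, there is a group on which the coordinates of $f$ are all equal and nonzero. A sum of one or three elements of $\mu_{M'}$ is nonzero, because $3\nmid M'$. Hence the function vanishes at $f$.

Now average over $y_0$ and the grouping, and rescale. With $e=3\lfloor(p-1)/3\rfloor$, we obtain a function of weight $2M'\binom p2/e=M(p-1)/e$. It equals $-1$ at differences between two different sets $\zeta^y\mu_{M'}$. It vanishes at the nonzero differences within one set, and on $\mu_M$.

Next omit two indices $y_0$ and $y_1$, and take the $\boxtimes$-product of $p-2$ copies of the function for $m'$. Let $f$ be an element or nonzero difference that involves an omitted index. By \eqref{eq:disjoint}, it lies in the span of the other layers only if $f=(\zeta^{y_0}+\zeta^{y_1})\xi$ for some $\xi\in\mu_{M'}$. In that case all its coordinates are $-\xi$. So the function vanishes at $f$ in either case. Averaging and rescaling supplies the value $-1$ on the differences within each set, at weight $\kappa_{m'}M'p/(p-2)$.

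Adding the two functions, we may take
\[
\kappa_m=\frac{p-1}{e}+\frac{\kappa_{m'}}{p-2}.
\]
This gives $\kappa_5=\frac43+\frac16$. By induction $\kappa_{m'}\leq\frac32$. Hence $\kappa_m\leq1+\frac3{10}$ if $p=7$, and $\kappa_m\leq1+\frac{5}{2(p-2)}<\frac{13}{10}$ if $p\geq11$.
\end{proof}

Finally we couple layers to the core. Let $\pi_\pm(x)=x\pm\ov x$, and define a function on $K_m^\pm\oplus K_m\oplus K_m$ by
\begin{equation}\label{eq:fold}
Z^\pm(h,x_1,x_2)=M\,\Ex\Big(\big[h+\pi_\pm(\sigma_1x_1+\sigma_2x_2)=0\big]\re\,\omega^{c(\sigma_1x_1)-c(\sigma_2x_2)}\Big).
\end{equation}
We use $Z^-$ only when $M=2m$.

\begin{lemma}\label{lem:fold}
The function $Z^\pm$ has weight $M$ and vanishes on $K_m^\pm\setminus\{0\}$. It has mixed value $-1$ for the part of the core lying in $K_m^\pm$. Moreover,
\begin{enumerate}[(a)]
\item $Z^+$ has profile $(M/m,0,0)$ and cross value $-1+\frac1{2m}$;
\item $Z^-$ has profile $(0,-1,-1)$ and cross value $\frac12$.
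\end{enumerate}
\end{lemma}
\begin{proof}
The first sentence is clear. For roots of unity, $\pi_\pm(\eta)=\pi_\pm(\eta')$ if and only if $\eta'\in\{\eta,\pm\ov\eta\}$. So each core element $a\in K_m^\pm$ has exactly two preimages in $\mu_M$, and the value at $a-\xi$ is $M\cdot\frac2M\cdot(-\frac12)=-1$. This includes $a=0$ for $Z^-$, which gives the last entry of its profile. The last entry for $Z^+$ is $0$, since $0\notin\pi_+(\mu_M)$. In type $\tO$, the set $\pi_+(\mu_m)$ is disjoint from its negative, so $Z^+$ vanishes at all the required sums.

Now let $\xi,\xi'\in\mu_m$ lie in one layer. By \eqref{eq:prob}, the indicator in $Z^+$ always vanishes at $\xi+\xi'$. At $\xi-\xi'\neq0$ it equals $1$ with probability $1/m$, and the exponent is then $0$, by Lemma~\ref{lem:homs}(a). Likewise, the indicator in $Z^-$ always vanishes at $\xi-\xi'\neq0$. At $\xi+\xi'$ it equals $1$ with probability $1/m$, and the exponent is then $\pm2c(\sigma\xi)$, so the real part is $-1/2$. This proves the claims about profiles.

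For the cross value, we must sum $\re\,\omega^{c(\eta)+c(\eta')}$ over the pairs in $\mu_M\times\mu_M$ with $\eta'\in\{\eta,\pm\ov\eta\}$, and divide by $M$. For $Z^+$ there are $2M-M/m$ pairs, each contributing $-1/2$. For $Z^-$, the $M$ pairs with $\eta'=\eta$ contribute $-1/2$ each, and the $M$ pairs with $\eta'=-\ov\eta$ contribute $1$ each.
\end{proof}

In our constructions, every layer is coupled once in total to each summand $K_m^\pm$ of $V_0$. Subtracting the profiles of Lemma~\ref{lem:fold} from \eqref{eq:target} leaves a {\it residual profile}. By Lemmas~\ref{lem:diff} and~\ref{lem:signed}, it is realized by a function $R$ on one layer, whose weight $W$ is bounded as follows. In types $\tC$ and $\tE$ we assume that $3\nmid m$.
\begin{equation}\label{eq:residual}
\begin{array}{c|ccccc}
\text{type}&\tO&\tC&\tS&\tB&\tE\\\hline
\text{residual profile}&(-2,0,0)&(-3,-1,0)&(-1,0,0)&(-3,0,0)&(-1,-1,0)\\
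\text{bound on }W&2(m-1)&\frac{23}{10}M&m-1&3(m-1)&\kappa_mM
\end{array}
\end{equation}
For type $\tC$ we have used $\kappa_m+1-\frac1m\leq\frac{23}{10}$. Since $R$ vanishes on $\mu_m$, a $\boxtimes$-product of copies of $R$ has cross value $0$.

\section{Solutions for cores}\label{sec:cores}
This section is devoted to the following result.

\begin{theorem}\label{thm:core}
Let $r>1$ be odd and squarefree. In type $\tO$, assume that $15\nmid r$ and $21\nmid r$. In types $\tC$ and $\tB$, assume that $r=3$ or $3\nmid r$. Then the core of level $r$ has a solution of weight less than
\[
r-1\text{ in type }\tO,\qquad2r-1\text{ in types }\tC\text{ and }\tS,\qquad4r-1\text{ in type }\tB.
\]
\end{theorem}
In each case the bound is $bM-1$, where $M$ is taken at level $r$.

\begin{lemma}\label{lem:prime}
Theorem~\ref{thm:core} holds in type $\tS$, and it holds in every type when $r$ is prime.
\end{lemma}
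\begin{proof}
Since $\alpha(\eta-\ov\eta)=2\alpha(\eta)$, the map $\alpha$ is injective on $S_r$. So $\Psi_\alpha$ is a solution in type $\tS$, of weight $r-1$.

Let $r=2k+1$ be prime, and let $\zeta$ generate $\mu_r$. The elements $a_j=\zeta^j+\zeta^{-j}$ and $a_{k+j}=\zeta^j-\zeta^{-j}$, for $1\leq j\leq k$, are linearly independent. Define $\varphi(a_j)=j$, with values in $\Z_k$, $\Z_r$ and $\Z_{2r-1}$ in types $\tO$, $\tC$ and $\tB$ respectively. Then $\varphi$ is injective on the core.

In type $\tB$, take $\Psi_\varphi$. In type $\tO$, multiply $\Psi_\varphi$ by the indicator of the subgroup of integer combinations of the $a_j$ with coefficient sum zero. In type $\tC$, do the same with the subgroup where the coefficient sum is even. These are solutions, of weights $2r-2$, $k-1$ and $r-1$ respectively.
\end{proof}

We now consider types $\tO$, $\tC$ and $\tB$ at a level $r=pm$, where $m>1$ and $p=2L+1$ is the largest prime divisor of $r$. For the rest of the section, $M$ refers to level $m$. Let $\zeta$ generate $\mu_p$, and define
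\[
J^\pm:K_m^\pm\oplus K_m^L\to K_r^\pm,\qquad(h,x_1,\dots,x_L)\mapsto h+\sum_{y=1}^L\pi_\pm(\zeta^yx_y).
\]
We call the domain of $J^\pm$ a {\it block}, and its $L+1$ summands {\it pieces}. By \eqref{eq:disjoint},
\begin{equation}\label{eq:kernel}
\ker J^\pm=\{(k,k,\dots,k):k\in K_m^\pm\}.
\end{equation}
Put $J=J^+$ in types $\tO$ and $\tC$, and $J=J^+\oplus J^-$ in type $\tB$. Let $\Omega$ be the class of level $m$ with $bL$ layers. Then $J$ maps $\Omega$ bijectively onto the core of level $r$.

The next lemma lets us ignore the kernel of $J$, provided we leave some pieces unused. A {\it test element} is a nonzero element of the form $\pm a$ or $\pm a\pm a'$, with $a,a'\in\Omega$.

\begin{lemma}\label{lem:descent}
Declare some pieces active, leaving at least two inactive in each block. Let $\Psi$ be a positive definite function on the sum $V$ of the active pieces. Let $\mathbf 1\in V$ have coordinate $1$ in each active piece of the block of $J^+$, and $0$ elsewhere. Assume one of the following:
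\begin{enumerate}[(a)]
\item the block of $J^+$ has at least three inactive pieces;
\item the piece $K_m^+$ is inactive and $3\nmid m$;
\item $\Psi(\mathbf 1)=0$.
\end{enumerate}
Then $\Psi$ {\rm descends}: there is a positive definite function $\Psi'$ of the same weight such that $\Psi'(Jf)=\Psi(f)$ for every test element $f$.
\end{lemma}
\begin{proof}
By \eqref{eq:kernel}, $J$ is injective on $V$. Transport $\Psi$ to $J(V)$ and extend it by zero. We need only show that $\Psi'(Jf)=0$ when $f$ is a test element with $f\notin V$ and $Jf\in J(V)$.

For such an $f$, there is a block in which all inactive coordinates of $f$ equal the same nonzero $k\in K_m^\pm$. Since $f$ has at most two terms, this block has exactly two inactive pieces, and $f$ has one term in each. One of these pieces is a layer, so $k\in\mu_{2m}\cap K_m^\pm$. Hence $k=\pm1$, and the block is that of $J^+$.

This is impossible under (a). It is also impossible under (b), since $\pm1\in C_m$ requires $3\mid m$. Under (c), we have $Jf=\mp J\mathbf 1$, so $\Psi'(Jf)=0$.
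\end{proof}

\begin{lemma}\label{lem:35}
Theorem~\ref{thm:core} holds for $r=35$.
\end{lemma}
\begin{proof}
Here $m=5$ and $L=3$. Let $\eta$ generate $\mu_5$. The set $C_{35}$ consists of the fifteen elements $v(x,y)=\pi_+(\eta^x\zeta^y)$, for $x\in\Z_5$ and $y\in\{1,2,3\}$, and the two elements
\[
u_x=\pi_+(\eta^x)=-\sum_y\big(v(x,y)+v(-x,y)\big),\qquad x=1,2.
\]
Values assigned to the $v(x,y)$ define a homomorphism on the group generated by $C_{35}$, provided they sum to zero for each $y$.

\paragraph{Types $\tC$ and $\tB$:} Define $\varphi$, with values in $\Z_{35}$, by
\[
\begin{array}{c|rrrrr}
x&-2&-1&0&1&2\\\hline
y=1&4&2&-10&1&3\\
y=2&-13&-12&5&14&6\\
y=3&-11&17&9&-7&-8
\end{array}
\]
Then $\varphi(u_1)=-15$ and $\varphi(u_2)=-16$, so $\varphi$ maps $\pm C_{35}$ bijectively onto $\Z_{35}\setminus\{0\}$. Thus $\Psi_\varphi$ has weight $34$, and it equals $-1$ at all elements and nonzero differences of $\pm C_{35}$.

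No element of $\pm C_{35}$ is such a difference. Indeed, a relation with three terms misses one of the four pieces. By \eqref{eq:kernel}, it would have to hold inside $\mu_{10}$ or $\pm C_5$, and neither set has such a relation. So we may use construction (ii) of \S~\ref{sec:pd} seventeen times to change the values on $\pm C_{35}$ to $0$. This solves type $\tC$ with weight $68<69$.

For type $\tB$, take $c$ and $\alpha$ of level $35$. Map to $\Z_{35}\times\Z_3$ by $(\varphi,c)$ on the group generated by $C_{35}$, and by $(\alpha,0)$ on the group generated by $S_{35}$. The second coordinate is nonzero on $\pm C_{35}$, by Lemma~\ref{lem:homs}(a). So this map is injective on the core, and it gives a solution of weight $104<139$.

\paragraph{Type $\tO$:} Take $c$ of level $5$, so that $c(1)=-4$ and $c(\eta^x)=1$ for $x\neq0$. Let $\tau$ be the transposition $(1\,2)$ of $\Z_5$. Choose $s\in\Z_5$ and an ordering $y_0,y_1,y_2$ of $1,2,3$, uniformly and independently. Define $\varphi$, with values in $\Z_5\times\Z_3$, by
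\[
v(x,y_0)\mapsto(\tau(x)+s,0),\qquad v(x,y_1)\mapsto(x,c(\eta^x)),\qquad v(x,y_2)\mapsto(x,-c(\eta^x)).
\]
It is injective on the $v(x,y)$. It also separates $u_1$ and $u_2$, since $\varphi(u_1)=(-1-2s,0)$ and $\varphi(u_2)=(1-2s,0)$. Each sum $u_{x'}+v(x,y)$ lies in $\ker\varphi$ with probability $1/15$.

Let $\psi$ be the homomorphism to $\Z_5$ with $\psi(v(x,y))=1$, so that $\psi(u_x)=-1$. The function $[\psi=0]\,\Ex\Psi_\varphi$ has weight $14$. It takes all the values required of a solution, except that it vanishes at the differences $u_{x'}-v(x,y)$.

To supply these, put $\beta=\cos(\pi/5)$. On the sum of $K_5^+$ and one layer, take
\[
(h,x)\mapsto\frac{5}{2\beta}\,\Ex\Big([h+\pi_+(\sigma x)=0]\cos\frac{4\pi c(\sigma x)}5\Big).
\]
As in Lemma~\ref{lem:fold}, this function has mixed value $-1$ and profile $(\frac1{2\beta},0,0)$, and it vanishes on $K_5^+\setminus\{0\}$. It also vanishes at $(1,1)$, since $-1\notin\pi_+(\mu_5)$. So it descends. We use it once for each of the three layers.

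To cancel its profile, take the $\boxtimes$-product of two copies of the function in Lemma~\ref{lem:diff}, which descends by Lemma~\ref{lem:descent}(b). Sum over the three pairs of layers and multiply by $1/(4\beta)$. The total weight is $14+\frac{15}{2\beta}+\frac3\beta<28<34$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
We use induction on the number of primes dividing $r$. By Lemmas~\ref{lem:prime} and~\ref{lem:35} and the hypothesis, we may assume that the type is $\tO$, $\tC$ or $\tB$, that $m>1$, and that $p\geq11$. So $L\geq5$. In types $\tC$ and $\tB$ we have $3\nmid m$, and hence $m\geq5$.

The core of level $m$ has a solution of weight less than $bM-1$, and it descends by Lemma~\ref{lem:descent}(a). The bound we need is $bpM-1$. It therefore suffices to supply the mixed value, the cross value and the profiles, using functions that descend, vanish on $V_0\setminus\{0\}$, and have total weight at most $b(p-1)M=2bLM$.

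\paragraph{Case 1:} The type is $\tO$ or $\tC$. We use three functions.

For the first, apply $Z^+$ to $K_m^+$ and a pair of layers. This leaves $L-2\geq3$ pieces inactive, so it descends. Sum over all pairs and divide by $L-1$. The result has weight $LM/2$, mixed value $-1$, and the profile of $Z^+$. The cross value still needed is $-\delta$, where
\[
\delta=1-\frac{1-\frac1{2m}}{L-1}=\frac{L-2+\frac1{2m}}{L-1}.
\]

For the second, make $K_m^+$ and one layer inactive, and take the function of a grouping of the other layers. Since $3\nmid L-1=(p-3)/2$, exactly $L-2$ pairs share a group, and one group has size $1$ or $2$. A sum of one or two elements of $\mu_m$ is nonzero, so in type $\tO$ the function vanishes at $\mathbf 1$. Hence it descends in both types. Average over all choices and rescale to cross value $-\delta$. The resulting weight is
\[
\delta\cdot2M\binom L2\Big/(L-2)=LM\Big(1+\frac1{2m(L-2)}\Big).
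\]

For the third, again make $K_m^+$ and one layer inactive, and take the $\boxtimes$-product of copies of $R$ on the other layers. It vanishes at $\mathbf 1$, so it descends. Averaging and multiplying by $L/(L-1)$ gives the residual profile on every layer.

The total weight, divided by $LM$, is
\begin{equation}\label{eq:total}
\frac32+\frac1{2m(L-2)}+\frac{W/M}{L-1},
\end{equation}
and we need this to be at most $2$. By \eqref{eq:residual}, in type $\tO$ it is at most $\frac32+\frac1{6m}+\frac12(1-\frac1m)<2$. In type $\tC$ with $L\geq6$, it is at most $\frac32+\frac1{40}+\frac{23}{50}<2$.

There remains type $\tC$ with $L=5$. Here each grouping consists of a triple and a single layer, and its rescaled function has weight at least $5M$. Replace the factor on the single layer by $\frac{50}{23}R$, which has weight at most $5M$. This changes neither the weight nor the cross value, and the function still descends by Lemma~\ref{lem:descent}(b). Each layer is the single one with probability $1/5$, so this supplies $\frac{10}{23}$ of the residual profile. The third function therefore needs only $\frac{13}{23}R$, and \eqref{eq:total} is replaced by a number not exceeding $\frac32+\frac1{30}+\frac{13}{40}<2$.

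\paragraph{Case 2:} The type is $\tB$. Now there are two blocks, each with $L$ layers.

Choose a pair $P$ of the $2L$ layers uniformly. Then choose a disjoint pair $P'$ uniformly, subject to $P\cup P'$ containing two layers of each block. By symmetry, $P'$ is also uniform among all pairs. Take $Z^+\boxtimes Z^-$, with $Z^+$ on $K_m^+$ and $P$, and with $Z^-$ on $K_m^-$ and $P'$. It descends by Lemma~\ref{lem:descent}(a). Since $Z^+$ vanishes at all nonzero elements of $\Omega$, the product vanishes at any test element with one nonzero term in each factor.

Average over $P$ and $P'$, and multiply by $L$. The result has weight $LM$ and mixed value $-1$, and its profile is the sum of those of $Z^+$ and $Z^-$. The cross value still needed is $-\delta$, where
\[
\delta=1-\frac{\frac12-\frac1{2m}}{2L-1}\in[0,1].
\]

In all the remaining functions, the pieces $K_m^+$ and $K_m^-$ are inactive, as is one layer from each block, chosen uniformly and independently. They all descend by Lemma~\ref{lem:descent}(b).

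Apply Lemma~\ref{lem:cross} to the $2L-2$ active layers, average, and multiply by $\delta L^2/(L-1)^2$. The weight is at most $2L^2M/(L-1)$. Two layers in different blocks are both active with probability $(L-1)^2/L^2$, so they receive the value $-\delta$. Two layers in the same block are both active with probability $(L-2)/L$, so they receive $-\delta+\delta/(L-1)^2$.

We supply the missing $-\delta/(L-1)^2$ by taking the second function of Case~1 in each block, suitably rescaled, and forming the $\boxtimes$-product. This has weight at most $LM/\big((L-1)(L-2)\big)$. Finally, copies of $R$ give the residual profile, as in Case~1, at weight at most $\frac32ML/(L-1)$.

The total weight, divided by $LM$, is at most
\[
1+\frac{2L}{L-1}+\frac1{(L-1)(L-2)}+\frac{3}{2(L-1)}=3+\frac{\frac72+\frac1{L-2}}{L-1}<4,
\]
because $L\geq5$.
\end{proof}

\section{Uniform average mixing in paths}\label{sec:paths}
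It remains to add the layers in Lemma~\ref{lem:classes}. These are independent of each other and of the core, so none of them needs to be left inactive.

\begin{lemma}\label{lem:all}
If $q$ is admissible, then each class in Lemma~\ref{lem:classes} has a solution of weight less than $q-1=(2N+b)M-1$.
\end{lemma}
\begin{proof}
We apply \S~\ref{sec:layers} with $m=r$. If $b\geq1$, then the core has a solution of weight $w_0<bM-1$. This is Theorem~\ref{thm:core} when $r>1$. When $r=1$, the type is $\tB$ and the core is $\{0\}$, so the claim is trivial. We may therefore assume that $N\geq1$. This excludes $q=6$, so $3\nmid q$ whenever $q$ is even.

For $\delta\geq0$, add $\delta$ times the function of Lemma~\ref{lem:cross} to the $\boxtimes$-product of $N$ copies of $R$. This gives a function $Y_\delta$ on the layers with the residual profile, cross value $-\delta$, and weight at most $\delta NM+W$. If $N=1$, we simply use $R$.

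In type $\tE$, the function $Y_1$ (or $R$, if $N=1$) is a solution. By Lemma~\ref{lem:signed} we have $W=\kappa_rM<2M-1$, so its weight is less than $2NM-1$.

For the other types, suppose first that $N=1$. Types $\tC$ and $\tS$ do not occur, since they would give $q=3M$. Take the $\boxtimes$-product of $R$ with the solution for the core. To it add $Z^\pm$, restricted to one layer, for each summand $K_r^\pm$ of $V_0$. This is a solution of weight $bM+\max(W,w_0)$. In type $\tO$, this is at most $3r-2<3M-1$. In type $\tB$, both $W$ and $w_0$ are less than $2M-1$, so it is less than $4M-1$.

Now let $N\geq2$. For each summand $K_r^\pm$ of $V_0$, sum $Z^\pm$ over all pairs of layers and divide by $N-1$. Together these functions have weight $bNM/2$ and mixed value $-1$. Let $-\delta$ be the cross value still needed. By Lemma~\ref{lem:fold}, $\delta\geq0$ and
\[
\delta N\leq N-\tfrac56\text{ in types }\tO,\tC;\qquad\delta N\leq N+1\text{ in type }\tS;\qquad\delta N\leq N\text{ in type }\tB.
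\]
The first bound uses $r\geq3$. Adding the $\boxtimes$-product of $Y_\delta$ with the solution for the core gives a solution of weight at most
\[
\tfrac12bNM+\max(\delta NM+W,\ w_0).
\]
Clearly $\frac12bNM+w_0<(2N+b)M-1$. By \eqref{eq:residual}, the quantity $(2N+b)M-(\frac12bNM+\delta NM+W)$ is at least
\[
\Big(\frac N2-\frac7{15}\Big)M\text{ in types }\tO,\tC;\qquad\frac{N-1}2M\text{ in type }\tS;\qquad r+3\text{ in type }\tB.
\]
Each of these exceeds $1$, since $N\geq2$, and since $M\geq3$ in the first two cases.
\end{proof}

\begin{theorem}\label{thm:main}
For $n\geq2$, the following are equivalent.
\begin{enumerate}[(a)]
\item The path $P_n$ has uniform average mixing.
\item The path $P_n$ has uniform average mixing with a finitely supported time distribution.
\item The eigenvalues of $P_n$ have no parity collision.
\item Either $n=5$, or $n+1$ is divisible by none of $6$, $15$ and $21$.
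\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (b) implies (a). By Theorem~\ref{thm:kang}, (a) implies (c), and (c) implies (d). By Lemma~\ref{lem:all} and Corollary~\ref{cor:reduce}, (d) implies (b).
\end{proof}

\begin{remark}
The path $P_8$ is the first case not covered by \cite{Kang}, and it was settled in \cite{Viren} by interval arithmetic. Its class has type $\tO$, level $3$, core $\{-1\}$ and one layer. Our solution is $Z^+$ plus twice the function of Lemma~\ref{lem:diff}, and its weight is $3+4=7<8$.
\end{remark}

\end{document}
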